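# On polar sets of positive currents and Hodge coniveau

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a compact Kähler manifold. We prove that a class in $H^k(X,\mathbb C)$ has no $(k,0)$ or $(0,k)$ component if and only if it contains a closed current of order zero carried by a pluripolar set. More generally, we characterize Hodge coniveau $c$ using the polar sets of closed positive $(c,c)$-currents. There are two ingredients. First, such polar sets have complex tangent spaces of codimension at least $c$, even where all Lelong numbers vanish. Second, every smooth $(p,q)$-form with $p,q\ge c$ is $dd^c$-cohomologous to a current carried by countably many complex submanifolds of codimension $c$. Applications to the geometry of pluripolar sets are also given.

## 1. Introduction and main results

By a theorem of Siu [Siu], the points where a closed positive current has positive Lelong number form a countable union of analytic sets. Much of pluripotential theory takes place outside the reach of this theorem. Darvas, Di Nezza and Lu [DDL] showed that full mass potentials in a big class have the same Lelong numbers as the potential with minimal singularities. In a Kähler class these numbers are zero, and yet every pluripolar set lies in the polar set of a full mass potential [GZ].

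We ask which features of analytic sets survive for such poles, and which cohomology classes they can carry. For analytic subsets of projective manifolds, the expected answer to the second question is the generalized Hodge conjecture [Gro]. Its extension to Kähler manifolds is false [Voi]. We show that for polar sets the question has a complete answer.

Let $n=\dim X$, $1\le c\le n-1$ and $m=n-c$. For a closed positive $(c,c)$-current $S$ on a coordinate ball, let $\nu(x,r)$ be its mass in $B(x,r)$ divided by $r^{2m}$. The *polar set* of $S$ is
$$P(S):=\Big\{x\ :\ \int_0 \nu(x,r)\,\frac{dr}{r}=+\infty\Big\}.$$
We call a subset of $X$ *$c$-polar* if it is contained in a countable union of such sets. The $1$-polar sets are exactly the pluripolar sets. Every locally closed complex submanifold of codimension $c$ is $c$-polar. A current of order zero is *carried* by a set if the complement is null for its total variation measure.

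**Theorem 1.1.** *Let $X$ be a compact Kähler manifold and $\xi\in H^k(X,\mathbb C)$. The following are equivalent:*

*(i) $\xi\in\bigoplus_{p,q\ge c}H^{p,q}(X)$.*

*(ii) $\xi$ contains a closed current of order zero carried by a $c$-polar set.*

*(iii) $\xi$ contains a closed current of order zero carried by countably many locally closed complex submanifolds of codimension $c$.*

The implication (iii)$\Rightarrow$(i) follows from Federer's support theorem [Fed, 4.1.15]. For (ii)$\Rightarrow$(i) we need a substitute that applies to sets with no analytic structure. It is a first order version of Siu's theorem, valid on the whole polar set.

Recall that a current $R$ is *normal* if $R$ and $dR$ have order zero. A real normal current of dimension $d$ can be written $R=\tau\|R\|$, with $\tau$ a Borel field of $d$-vectors.

**Theorem 1.2.** *Let $S$ be a closed positive $(c,c)$-current on an open set $U\subset\mathbb C^n$. To each $x\in P(S)$ one can attach a complex subspace $L(x)\subset\mathbb C^n$ of dimension at most $n-c$, such that every real normal current $R=\tau\|R\|$ of dimension $d\geq 1$ on $U$ satisfies*
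$$\tau(x)\in\textstyle\bigwedge^d_{\mathbb R}L(x)\quad\text{for }\|R\|\text{-almost every }x\in P(S).$$

For example, a pluripolar set has a field of complex hyperplanes to which every rectifiable curve is tangent at almost every point of contact.

The closest earlier results are of two kinds. Sadullaev [Sad] proved non-pluripolarity theorems for smooth generic submanifolds, using analytic discs. De Philippis and Rindler [DR] proved that the Lebesgue singular part of a normal current is tangent to *real* hyperplanes. Fields of subspaces tangent to all normal currents are studied in [AM]. Our proof compares the monotonicity formula at two nearby centers, an idea we take from Naber and Valtorta [NV].

The implication (i)$\Rightarrow$(iii) comes from the next result, which needs neither a Kähler metric nor closedness. A *holomorphic cube* is the image of $[0,1]^{2m}\subset\mathbb C^m$ under a holomorphic embedding of a neighborhood.

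**Theorem 1.3.** *Let $X$ be a compact complex manifold and $\Xi$ a smooth $(p,q)$-form, with $p,q\ge c$.*

*(i) There is a form $W$ with $L^1$ coefficients such that $\Xi+dd^cW$ has order zero and is carried by countably many locally closed complex submanifolds of codimension $c$.*

*(ii) If $\Xi$ is real of type $(c,c)$ and $\frac{2c}{2c+1}<s\le1$, one can arrange that*
$$\Xi+dd^cW=\sum_j a_j[Q_j],\qquad \sum_j\big(|a_j|+|a_j|^s\big)\operatorname{vol}(Q_j)<\infty,\tag{1}$$
*where the $Q_j$ are holomorphic cubes and $a_j\in\mathbb Q$.*

*(iii) If $d\Xi\neq0$, then (1) is impossible for $0<s\le\frac{2c}{2c+1}$, even with real $a_j$.*

To see the idea, take $\Xi=f\,i\,dz_1\wedge d\bar z_1$ with $f$ compactly supported in a chart. We replace $i\,dz_1\wedge d\bar z_1$ by a lattice of parallel hyperplanes with spacing $\ell$. Up to a $dd^c$-exact term, the error is a $(1,1)$-form with $L^1$ norm $O(\ell)$, and we repeat the procedure on the error. This kind of iteration appears in Alberti's Lusin theorem for gradients [Alb]. The number $\frac{2c}{2c+1}$ is the critical exponent of branched transport in $\mathbb R^{2c+1}$ [BCM].

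These results fall short of the main open problems nearby. They do not detect rationality, and they prove no case of the Hodge conjecture (see Remark 5.1). The currents we construct are not positive, and the sets carrying them are not closed. In particular we do not address the existence of *positive* currents with pluripolar support, discussed in [WN, McC, Tos] in connection with transcendental Morse inequalities.

**Organization of the paper.** Section 2 collects background on positive and normal currents. Theorem 1.2 is proved in Section 3, and Theorem 1.3 in Section 4. We deduce Theorem 1.1 in Section 5 and give further applications in Section 6.

## 2. Positive currents and normal currents

### 2.1. The monotonicity formula

We use $dd^c=\frac i\pi\partial\bar\partial$ and $\beta=dd^c|z|^2$. Let $S$ be a closed positive $(c,c)$-current on $U\subset\mathbb C^n$. Weak positivity is enough throughout. Set
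$$\sigma=S\wedge\beta^m,\qquad \nu(x,r)=r^{-2m}\sigma(B(x,r)).$$

By Fubini's theorem, $x\in P(S)$ exactly when $|y-x|^{-2m}$ is not $\sigma$-integrable near $x$. This condition does not depend on the coordinates. If $S=dd^c\varphi$, the Riesz decomposition gives $P(S)=\{\varphi=-\infty\}$. In general $P(S)$ is the polar set of Skoda's potential [Sko].

**Lemma 2.1.** *There is a Borel field $A$ of Hermitian matrices, with $0\le A\le I$ and $\operatorname{tr}A=c$, such that whenever $0<r'<r$ and $B(x,r)\Subset U$,*
$$\nu(x,r)-\nu(x,r')=\int_{r'\le|y-x|<r}\frac{\langle A(y)(y-x),y-x\rangle}{|y-x|^{2m+2}}\,d\sigma(y).\tag{2}$$

*Proof.* For $v\in\mathbb C^n$ put $v^*=\sum\bar v_jdz_j$ and $b_v=\frac i\pi v^*\wedge\overline{v^*}$. Using the Radon–Nikodym theorem, define $A$ by
$$\langle Av,v\rangle\,\sigma=S\wedge\big(|v|^2\beta^m-m\,b_v\wedge\beta^{m-1}\big).$$
Positivity of $S$ gives $A\le I$. For $|v|=1$ the right-hand side equals $S\wedge(\beta-b_v)^m$, so $A\ge0$. Summing over an orthonormal basis gives $\operatorname{tr}A=n-m=c$.

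By the Lelong–Jensen formula [Dem, Ch. III, §5], the left-hand side of (2) is the integral of $S\wedge(dd^c\log|y-x|^2)^m$ over the same shell. Since $dd^c\log|z|^2=|z|^{-2}(\beta-b_{z/|z|})$, formula (2) follows. $\square$

When $S=[Z]$, the matrix $A$ is the orthogonal projection onto the normal space of $Z$.

### 2.2. Normal currents

We use the Besicovitch differentiation theorem [Mat, Ch. 2] in the following form. If $\mu,\lambda$ are Radon measures on an open subset of $\mathbb R^{2n}$ and $b\in L^1_{\rm loc}(\mu)$, then for $\mu$-almost every $x$,
$$\lim_{r\to0}\frac1{\mu(B(x,r))}\int_{B(x,r)}|b-b(x)|\,d\mu=0,\qquad \limsup_{r\to0}\frac{\lambda(B(x,r))+r^{2n}}{\mu(B(x,r))}<\infty.\tag{3}$$

Let $R=\tau\mu$ be a real normal current of dimension $d\ge1$, with $\mu=\|R\|$. Let $\psi$ be a constant real $(d-1)$-form, and let $b$ be the bounded vector field obtained by contracting $\tau$ with $\psi$. For a test function $f$,
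$$\int b\cdot\nabla f\,d\mu=\pm R(d(f\psi)).$$
Hence the divergence of $b\mu$ is a measure. By linear algebra, $\tau(x)\in\bigwedge^dV$ for a real subspace $V$ if and only if $b(x)\in V$ for each $\psi$ in a basis.

## 3. Tangent spaces of polar sets

Put $r_j=2^{-j}$ and, for $j$ large enough,
$$\nu_j(x)=\nu(x,r_j),\qquad M_j(x)=r_j^{-2m}\int_{B(x,r_j)}A\,d\sigma.$$
By Lemma 2.1 the sequence $\nu_j(x)$ is non-increasing, and
$$0\le M_j\le\nu_jI,\qquad \operatorname{tr}M_j=c\,\nu_j.\tag{4}$$
A point $x$ lies in $P(S)$ exactly when $\sum_j\nu_j(x)=\infty$. For such $x$ we define
$$L(x):=\Big\{v\in\mathbb C^n\ :\ \sum_{j\le J}\langle M_j(x)v,v\rangle=o\Big(\sum_{j\le J}\nu_j(x)\Big)\text{ as }J\to\infty\Big\}.$$
The starting index of the sums is irrelevant.

**Lemma 3.1.** *$L(x)$ is a complex subspace of dimension at most $m$.*

*Proof.* It is a complex subspace because the $M_j$ are Hermitian and semipositive. If $v_0,\dots,v_m$ are orthonormal, their orthogonal complement has dimension $c-1$. So (4) gives
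$$\sum_i\langle M_jv_i,v_i\rangle\ge c\nu_j-(c-1)\nu_j=\nu_j,$$
and the $v_i$ cannot all lie in $L(x)$. $\square$

### 3.1. A square function estimate

Our statements are local. We fix a small closed ball $K\subset U$ and dilate by a power of $2$, so that $B(x,2)\Subset U$ for all $x\in K$. For a finite measure $\mu$ on $K$ and $x\in\operatorname{supp}\mu$, set
$$e_j(x):=\frac1{\mu(B(x,r_j))}\int_{B(x,r_j)}\frac{\langle M_j(x)(x'-x),x'-x\rangle}{r_j^2}\,d\mu(x').$$

**Proposition 3.2.** *For $\mu$-almost every $x$ we have $\sum_{j\ge1}e_j(x)<\infty$.*

*Proof.* For $x\in K$ and $j\ge0$ put
$$\delta_j(x)=r_j^{-2m-2}\int_{B(x,r_j)}\langle A(y)(y-x),y-x\rangle\,d\sigma(y).$$
The sum of $r_j^{-2m-2}$ over those $j$ with $r_j>|y-x|$ is at most $2|y-x|^{-2m-2}$. Hence (2) gives
$$\sum_{j\ge0}\delta_j(x)\le2\nu(x,1)\le C,\qquad x\in K.\tag{5}$$

Let $x'\in K\cap B(x,r_j)$, so that $B(x,r_j)\subset B(x',r_{j-1})$. Writing $x'-x=(y-x)-(y-x')$ and using $A\ge0$, we obtain
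$$r_j^{-2}\langle M_j(x)(x'-x),x'-x\rangle\le C\big(\delta_j(x)+\delta_{j-1}(x')\big).\tag{6}$$

Next, for all $x'$ and $r$,
$$\int_{B(x',r)}\frac{d\mu(x)}{\mu(B(x,r))}\le C_n.\tag{7}$$
Indeed, $B(x',r)$ is a union of $C_n$ Borel sets of diameter less than $r$, and each contributes at most $1$.

Average (6) in $x'$ and integrate in $x$. By Fubini's theorem and (7),
$$\int e_j\,d\mu\le C\int(\delta_j+\delta_{j-1})\,d\mu.$$
The right-hand side is summable in $j$ by (5). $\square$

### 3.2. Proof of Theorem 1.2

Let $\mu=\|R\|$, and let $b$ be one of the vector fields of Section 2.2. Let $\lambda$ be the total variation of $\operatorname{div}(b\mu)$. It suffices to show that $b(x)\in L(x)$ for $\mu$-almost every $x\in P(S)$ in the interior of $K$.

Fix such an $x$ at which both (3) and Proposition 3.2 (for $\mu|_K$) hold. Put $v=b(x)$ and $B_j=B(x,r_j)$, and consider only $j$ with $B_j\subset K$. Constants below may depend on $x$.

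*Step 1: an estimate at one scale.* Let $Q(\cdot,\cdot)=\operatorname{Re}\langle M_j(x)\cdot,\cdot\rangle$ and $u(y)=Q(v,y-x)$. By (4) and the Cauchy–Schwarz inequality, on $B_j$ we have
$$|u(y)|\le C\nu_j^{1/2}Q(y-x,y-x)^{1/2}\le C\nu_jr_j.$$
Choose $\chi\in C^\infty_c(B_j)$ with $0\le\chi\le1$, $\chi=1$ on $B_{j+1}$ and $|\nabla\chi|\le4/r_j$. Testing $\operatorname{div}(b\mu)$ against $\chi u$ gives
$$\Big|\int\chi\,Q(v,b)\,d\mu\Big|\le\frac C{r_j}\int_{B_j}|u|\,d\mu+C\nu_jr_j\lambda(B_j)\le C(\nu_je_j)^{1/2}\mu(B_j)+C\nu_jr_j\lambda(B_j).$$
Replacing $b$ by $v$ on the left changes it by at most $C\nu_j\int_{B_j}|b-v|\,d\mu$. Put $D_j=\mu(B_j)/\mu(B_{j+1})\ge1$. By (3) we conclude that
$$\langle M_jv,v\rangle\le D_j\big(C(\nu_je_j)^{1/2}+\varepsilon_j\nu_j\big),\qquad\text{with }\varepsilon_j\to0.\tag{8}$$

*Step 2: the scales where $D_j$ is large.* Fix $h\ge1$, and call $j$ *bad* if $D_j>2^h$. By (3), $\prod_{j\le J}D_j\le C2^{2nJ}$. So at most $2nJ/h+C$ of the indices $j\le J$ are bad, for every $J$. Since $\nu_j$ is non-increasing, summation by parts gives
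$$\sum_{j\le J,\ j\text{ bad}}\nu_j\le\frac{2n}h\sum_{j\le J}\nu_j+C.$$

*Step 3: summation.* Write $N_J=\sum_{j\le J}\nu_j$, which tends to infinity. We use (4) at the bad scales and (8) at the others:
$$\sum_{j\le J}\langle M_jv,v\rangle\le|v|^2\Big(\frac{2n}hN_J+C\Big)+2^h\Big(CN_J^{1/2}\Big(\sum_je_j\Big)^{1/2}+\sum_{j\le J}\varepsilon_j\nu_j\Big).$$
Divide by $N_J$ and let $J\to\infty$. The upper limit is at most $2n|v|^2/h$. Since $h$ is arbitrary, $v\in L(x)$. Together with Lemma 3.1, this proves the theorem. $\square$

## 4. Concentrating smooth forms on submanifolds

Fix $p,q\ge c$ and $s\in(\frac{2c}{2c+1},1]$. All estimates involving $t$ hold simultaneously for $t=s$ and $t=1$. We write
$$\kappa_t=(2c+1)t-2c>0.$$

### 4.1. Blocks and sheets

Given unitary coordinates $(z,y)\in\mathbb C^c\times\mathbb C^m$, let $dV(z)$ be the Euclidean volume form in $z$. As the coordinates vary, these forms span the constant $(c,c)$-forms [Dem, Ch. III, §1]. So we can fix a finite set $\mathcal F$ of forms $e=dV(z)\wedge\eta$, with $\eta$ constant, that spans the constant $(p,q)$-forms. We also fix a linear rule for expanding forms in $\mathcal F$. When $p=q=c$ we take $\eta=1$, and expand real forms with real coefficients.

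A *$C^k$-block* of weight $w$ on a ball $B$ of radius $r$ is a form $fe$, where $e\in\mathcal F$, $f\in C_c^\infty(B)$ and
$$|\nabla^if|\le w\,r^{-2c-i}\quad\text{for }0\le i\le k.$$
A *sheet* of weight $w$ on $B$ is a current $[Z]\wedge\zeta$. Here $Z$ is an affine complex subspace of codimension $c$, and $\zeta$ is a smooth form compactly supported in $B$ with $|\zeta|+r|\nabla\zeta|\le w$.

In both cases we define the *$t$-cost* to be $w^tr^{2m}$. The mass of a block or a sheet is at most a constant times its $1$-cost. The next two lemmas are compatible with translations, dilations and multiplication by constants, so in their proofs we take $B=B(0,1)$ and $w=1$.

**Lemma 4.1.** *A $C^1$-block on $B$ is the sum of an $L^1$-convergent series of $C^3$-blocks, on balls contained in $4B$. Their total $t$-cost is at most $C$ times the $t$-cost of the given block.*

*Proof.* Let $\rho_j$ be a standard mollifier at scale $2^{-j}$. Put $f_0=f*\rho_0$ and $f_j=f*(\rho_j-\rho_{j-1})$. Then $f=\sum f_j$, each $f_j$ is supported in $2B$, and $|\nabla^if_j|\le C2^{j(i-1)}$ for $i\le3$.

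A partition of unity at scale $2^{-j}$ splits $f_je$ into at most $C2^{2nj}$ blocks of radius $2^{-j}$ and weight $C2^{-(2c+1)j}$. Their total $t$-cost is at most $C2^{-j\kappa_t}$, which is summable. $\square$

**Lemma 4.2.** *Let $\Phi$ be a $C^3$-block on a ball $B$ of radius $r$, with $t$-cost $\Gamma_t$. For all sufficiently small $\ell>0$, independently of $\Phi$, we can write*
$$\Phi+dd^cW=\Sigma+E,$$
*where:*

*(a) $W$ is supported in $B$, and $\|W\|_{L^1}\le Cr^2\Gamma_1$;*

*(b) $\Sigma$ is a finite sum of sheets on $B$, of total $t$-cost at most $C\ell^{-2c(1-t)}\Gamma_t$;*

*(c) $E$ is a series of $C^3$-blocks on balls $B'$ with $2B'\subset2B$, of total $t$-cost at most $C\ell^{\kappa_t}\Gamma_t$.*

*Proof.* Write $\Phi=f\,dV(z)\wedge\eta$. Let $\Lambda=\mathbb Z^{2c}\subset\mathbb C^c$, and let $g$ be a $\Lambda$-periodic solution of $\Delta g=\sum_{a\in\Lambda}\delta_a-1$. Near a lattice point, $g$ is the fundamental solution of the Laplacian plus a smooth function. Put $g_\ell(z)=\ell^2g(z/\ell)$ and $\varrho=\operatorname{dist}(z,\ell\Lambda)\le C\ell$. Then
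$$\Delta g_\ell=\ell^{2c}\sum_{a\in\ell\Lambda}\delta_a-1,\qquad |g_\ell|+|\nabla g_\ell|\le C\ell^{2c}\varrho^{1-2c},\qquad|\nabla^2g_\ell|\le C\ell^{2c}\varrho^{-2c}.\tag{9}$$

Let $\gamma$ be the multiple of $(dd^c|z|^2)^{c-1}$ such that $dd^cu\wedge\gamma=\Delta u\,dV(z)$ for functions $u(z)$. Set $W=fg_\ell\,\gamma\wedge\eta$. The Leibniz rule gives $\Phi+dd^cW=\Sigma+E$, with
$$\Sigma=\ell^{2c}\sum_{a\in\ell\Lambda}[z=a]\wedge f\eta,\qquad E=\big(df\wedge d^cg_\ell+dg_\ell\wedge d^cf+g_\ell\,dd^cf\big)\wedge\gamma\wedge\eta.\tag{10}$$

Statement (a) is clear. At most $C\ell^{-2c}$ of the subspaces $\{z=a\}$ meet $B$, and each sheet has weight $C\ell^{2c}$. This gives (b).

The form $E$ has type $(p,q)$ and $L^1$ coefficients. By (9), each coefficient $h$ in its expansion in $\mathcal F$ is smooth on $\{\varrho>0\}$, with
$$|h|\le C\ell^{2c}\varrho^{1-2c},\qquad|\nabla h|\le C\ell^{2c}\varrho^{-2c}.$$
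Take a Whitney partition of unity of $\{\varrho>0\}$. Its members are supported in balls of bounded overlap, whose radii are comparable to $\varrho$. It splits $E$ into $C^1$-blocks.

For $\rho=2^{-j}\ell$, consider the balls meeting $B$ with radius comparable to $\rho$. They lie in a set of volume at most $C(\rho/\ell)^{2c}$, so there are at most $C\ell^{-2c}\rho^{-2m}$ of them. The corresponding blocks have weight $C\ell^{2c}\rho$. The total $t$-cost is therefore at most
$$C\sum_{j\ge0}\ell^{-2c}\big(2^{-j}\ell^{2c+1}\big)^t\le C\ell^{\kappa_t}.$$

Finally apply Lemma 4.1 to each block. The resulting balls have radius at most $C\ell$ and lie within distance $C\ell$ of $B$. This proves (c) for small $\ell$. $\square$

**Proposition 4.3.** *For each $C^3$-block $\Phi$ on $B$ there is an $L^1$ form $W$, vanishing outside $2B$, such that $\Phi+dd^cW$ is a series of sheets on balls $B'$ with $2B'\subset2B$. Their total $t$-cost is at most $C\Gamma_t$.*

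*Proof.* Fix $\ell$ so that the factor $C\ell^{\kappa_t}$ in Lemma 4.2(c) is at most $1/2$ for $t=s$ and $t=1$. Apply the lemma to $\Phi$, then to each block of $E$, and so on.

The blocks left after $N$ rounds have total $t$-cost at most $2^{-N}\Gamma_t$. In particular their sum tends to zero in $L^1$. By (a), the forms $W$ produced along the way are summable in $L^1$. By (b), the sheets have total $t$-cost at most $C\Gamma_t$, so they are summable in mass. Letting $N\to\infty$ finishes the proof. $\square$

### 4.2. Proof of Theorem 1.3

(i) By a partition of unity, $\Xi$ is a finite sum of $C^3$-blocks on balls $B$ with $2B$ relatively compact in a chart. Apply Proposition 4.3 to each of them.

(ii) Now each sheet has the form $h[Z]$, where $h$ is real, supported in a ball of radius $r$, and $|h|+r|\nabla h|\le w$. Divide $Z$ into nested dyadic cubes of side $2^{-j}r$, for $j\ge j_0$. Here $j_0=j_0(m)$ is chosen so that these cubes have diameter less than $r/2$.

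On each cube of level $j$ meeting $\operatorname{supp}h$, let $h_j$ be a rational constant within $C2^{-j}w$ of $h$. Set $h_j=0$ on the other cubes. Then
$$h=h_{j_0}+\sum_{j\ge j_0}(h_{j+1}-h_j)$$
expresses $h[Z]$ as a rational series of holomorphic cubes, with
$$\sum|a|^t\operatorname{vol}(Q)\le C\sum_j(2^{-j}w)^tr^{2m}\le Cw^tr^{2m}.$$
Summing over all sheets gives (1).

(iii) Suppose that (1) holds and $d\Xi\ne0$. In a chart we can find a small ball $B$, a real $(2c+1)$-dimensional cube $P$, and $\delta>0$ such that
$$\Big|\int_{x+\ell P}d\Xi\Big|\ge\delta\ell^{2c+1}\qquad\text{for all }x\in B\text{ and all small }\ell.$$

Let $n_j(x)\in\mathbb Z$ be the intersection number of $Q_j$ with $\partial(x+\ell P)$, which is defined for almost every $x$. Up to sign, it is also the intersection number of $\partial Q_j$ with $x+\ell P$. The area formula for the map $(q,v)\mapsto q-v$, applied on $Q_j\times\partial(\ell P)$ and on $\partial Q_j\times\ell P$, gives
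$$\int_B|n_j|\,dx\le C\ell^{2c}\min\big(\operatorname{vol}(Q_j),\ \ell\operatorname{vol}(\partial Q_j)\big).\tag{11}$$

For $\phi\in C^\infty_c(B)$, the convolution $\phi*[\partial(\ell P)]$ is a smooth exact form. Testing (1) against these forms shows that
$$\sum_ja_jn_j(x)=\pm\int_{x+\ell P}d\Xi$$
almost everywhere on $B$. The series converges in $L^1(B)$ by (11). Since $s\le1$ and the $n_j$ are integers, $|\sum a_jn_j|^s\le\sum|a_j|^s|n_j|$. Integrating over $B$, we get
$$\ell^{(2c+1)s}\le C\ell^{2c}\sum_j|a_j|^s\min\big(\operatorname{vol}(Q_j),\ \ell\operatorname{vol}(\partial Q_j)\big).$$
By dominated convergence the right-hand side is $o(\ell^{2c})$ as $\ell\to0$. Hence $(2c+1)s>2c$. $\square$

We do not know the optimal exponent when $\Xi$ is closed.

## 5. Proof of Theorem 1.1

Assume (i). Represent each Hodge component of $\xi$ by a smooth closed form and apply Theorem 1.3(i). The sum of the resulting currents gives (iii).

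The implication (iii)$\Rightarrow$(ii) holds because a submanifold $Z$ of codimension $c$ is locally equal to $P([Z])$.

Assume (ii), and let $R\in\xi$ be the given current. The subspace in (i) is stable under conjugation, so we may treat the real and imaginary parts of $R$ separately. If $k=2n$ there is nothing to prove. Otherwise $R=\tau\|R\|$ is a real normal current of positive dimension.

Apply Theorem 1.2 to each of the countably many positive currents whose polar sets carry $R$. For $\|R\|$-almost every $x$, the multivector $\tau(x)$ is then tangent to a complex subspace of dimension at most $n-c$. If $p<c$ or $q<c$, every form of type $(n-p,n-q)$ restricts to zero on such a subspace. Thus $R$ vanishes on all harmonic forms of these types. By Poincaré duality $\xi^{p,q}=0$, which is (i). $\square$

**Remark 5.1.** Let $X$ be projective, and let the closed real $(c,c)$-form $\Xi$ represent a rational class. This class is algebraic if and only if the coefficients in (1) can be chosen with bounded denominators.

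Indeed, with bounded denominators a multiple of the series is a closed rectifiable current of bidimension $(m,m)$ with integer multiplicities. By the theorem of Harvey–Shiffman and Alexander [HS, Ale], such a current is a holomorphic chain. Conversely, a subvariety is a countable disjoint union of holomorphic cubes, up to a null set. Our construction gives no bound on the denominators.

**Remark 5.2.** The classes that vanish on the complement of a closed set form a subspace defined over $\mathbb Q$. The subspace in Theorem 1.1(i) need not be rational, as Grothendieck pointed out [Gro]. This is why the theorem is stated for currents of order zero, and not for cohomology with closed supports.

## 6. Further applications

### 6.1. Rectifiable subsets of polar sets

**Corollary 6.1.** *Let $E\subset\mathbb C^n$ be a countably $d$-rectifiable Borel set. If $E$ is $c$-polar, then at $\mathcal H^d$-almost every point its tangent space spans a complex subspace of dimension at most $n-c$. In particular, a Borel subset of positive measure of a Lipschitz submanifold is not pluripolar if the tangent spaces along it span $\mathbb C^n$ over $\mathbb C$.*

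*Proof.* Up to a null set, $E$ is covered by countably many $C^1$ embedded closed balls. Each of them defines a normal current, and Theorem 1.2 applies. $\square$

For instance, suppose that a Lipschitz function $f$ on $\mathbb C^{n-1}$ has pluripolar graph over a Borel set $F$. Then $\bar\partial f=0$ almost everywhere on $F$. Compare Shcherbina's theorem for continuous functions on domains [Shc], and its extension to fine domains [EW].

### 6.2. Flatness of arbitrary measures

For a finite measure $\mu$ on $\mathbb C^n$, set
$$\mathfrak b(x,r)^2:=\inf_V\frac1{\mu(B(x,r))}\int_{B(x,r)}\frac{\operatorname{dist}(y,V)^2}{r^2}\,d\mu(y),$$
where $V$ runs over the affine complex subspaces of dimension $n-c$ through $x$.

**Corollary 6.2.** *For every closed positive $(c,c)$-current $S$ on $U$,*
$$\sum_j\nu_j(x)\,\mathfrak b(x,2^{-j})^2<\infty\quad\text{for }\mu\text{-almost every }x\in U.$$
*Consequently, if $\liminf_{r\to0}\mathfrak b(x,r)>0$ for $\mu$-almost every $x$, then $\mu$ puts no mass on $c$-polar sets.*

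*Proof.* Let $H_j$ be the $\mu$-average of the Hermitian matrices $r_j^{-2}(y-x)(y-x)^*$ over $B(x,r_j)$. Then $e_j=\operatorname{tr}(M_jH_j)$, and $\mathfrak b(x,r_j)^2$ is the sum of the $c$ smallest eigenvalues of $H_j$. By (4), $e_j\ge\nu_j\,\mathfrak b(x,r_j)^2$. The first claim follows from Proposition 3.2, and the second from the divergence of $\sum\nu_j$ on $P(S)$. $\square$

### 6.3. Siu's theorem is unstable

By Siu's theorem, the part of a closed positive $(1,1)$-current that is carried by countably many local hypersurfaces is a series of global divisors. An arbitrarily small negative part destroys this conclusion, since $X$ may contain no divisors at all.

**Corollary 6.3.** *Let $\omega$ be a Kähler form on $X$ and $\varepsilon>0$. The class $\{\omega\}$ contains a closed current $R^+-R^-$, where $R^\pm$ are positive $(1,1)$-currents carried by countably many local hypersurfaces, and $R^-$ has mass less than $\varepsilon$.*

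*Proof.* At any point, $\omega$ is a combination with strictly positive coefficients of a finite spanning set of forms $dV(z)$. The coefficients can be chosen smooth and positive nearby. Hence $\omega$ is a finite sum of blocks $f\,dV(z)$ with $f\ge0$.

Apply Lemma 4.2 to each block. The sheets in (10) are positive, and the errors have total $1$-cost $O(\ell)$. Proposition 4.3 replaces the errors by sheets of total mass $O(\ell)$. It remains to take $\ell$ small. $\square$
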